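\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\hrar}{\hookrightarrow}
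\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\hq}{/\!\!/}

\begin{document}
\title{Automorphism groups of generalized Tate spaces and the Waldhausen space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Quillen's ``$+=Q$'' theorem from split exact categories to all exact categories, with the automorphism group of a generalized Tate space in the role of the general linear group. If $\A$ is an idempotent complete exact category with $\Ext^2=0$, we construct a generalized Tate space $X$ over $\A$ such that the index map $B\Aut(X)\to S(\A)$ to the Waldhausen space is a plus construction. We then prove that every idempotent complete exact category has a faithful exact functor to one with $\Ext^2=0$ which does not change the Waldhausen space. Over a field the target can even be taken split exact. It follows that the dimensional torsor, the determinantal gerbe and their higher analogs account for all the cohomology of $\Aut(X)$, and that the $K$-theory of any exact category can be read off from such a group.
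\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the group of continuous automorphisms of $k((t))$, for a field $k$. The dimensional torsor and the determinantal gerbe of Kapranov \cite{ka} give a homomorphism $G\to\Zee$ and a central extension of $G$ by $k^*$. Previdi \cite{pre} carried these constructions over to generalized Tate spaces $X$ over an exact category $\A$, with $K_0(\A)$ and $K_1(\A)$ in place of $\Zee$ and $k^*$, and related them to the cohomology of the Waldhausen space $S(\A)$. After Saito \cite{sa} proved Previdi's delooping conjecture, Braunling, Groechenig and Wolfson \cite{bgw2} recognized the torsor and the gerbe as the first two stages of one map, the {\it index map}
$$
B\Aut(X)\longrightarrow S(\A),
$$
which is defined by means of the Sato Grassmannian of $X$. Thus every cohomology class of $S(\A)$ gives a class of the group $\Aut(X)$. It is natural to ask whether all the classes of the group arise in this way, and whether the group sees all of $S(\A)$.

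\vspace{0.3cm}

In this paper we answer both questions for suitable $X$. Let $\A$ be idempotent complete, and call it {\it hereditary} if $\Ext^2$ vanishes on $\A$. Our first result (Theorem \ref{index}) is that {\it over a hereditary exact category there is a generalized Tate space $X$ whose index map is acyclic}, so that
$$
B\Aut(X)^+\simeq S(\A).
$$
No stabilization of the group is needed. Our second result (Theorem \ref{envelope}) is that {\it every $\A$ admits a faithful exact functor to a hereditary exact category $\Hh$ which induces an equivalence $S(\A)\simeq S(\Hh)$, and $\Hh$ can be taken split exact when $\A$ is linear over a field}. Together they describe the Waldhausen space of an arbitrary exact category as the plus construction of a group of automorphisms of a generalized Tate space (Theorem \ref{main}). In particular $K_0$, $K_1$ and $K_2$ of any exact category are homology groups of groups, as they are for rings, and the determinantal gerbe defines a universal central extension.

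\vspace{0.3cm}

Quillen's theorem comparing the plus construction with the $Q$-construction \cite{gr} requires all exact sequences to split. For projective modules over a ring $R$ and $X=R((t))$, the equivalence $B\Aut(X)^+\simeq S(\A)$ appears in \cite{bgw2}. It is derived there by group completion, a method which is also confined to the split case. Our proof is different: we let $\Aut(X)$ act on the Sato Grassmannian and show that the relevant stabilizers are acyclic, adapting ideas of de la Harpe--McDuff \cite{hm}, Mather \cite{ma} and Betley \cite{bet}. It applies to categories such as finite abelian $p$-groups, which have no nonzero exact functor to a split exact category.

The second result is a noncommutative counterpart of Jouanolou's device \cite{jo}. Unlike that device it needs no homotopy invariance, so it applies to singular varieties. Its proof uses the linearization familiar from the $K$-theory of free products \cite{wa,nr,lt}, and the d\'evissage theorem of Burklund and Levy \cite{bl}. The closest result known to us is due to Levy and Sosnilo \cite{ls}, who pass from a category of finite cohomological dimension $n$ to a connective ring spectrum at the cost of $n$ suspensions. Their construction controls all localizing invariants. Ours concerns only $K$-theory, but it needs no finiteness assumption and stays among ordinary exact categories.

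\section{Exact categories, the Waldhausen space and the index map}

\subsection{Generalities on exact categories}
Unless stated otherwise, $\A$ is an essentially small, idempotent complete exact category, and $\Ext^n$ denotes its Yoneda groups. We say that $\A$ is {\it hereditary} if $\Ext^2=0$. Equivalently, each $\Ext^1(a,-)$ takes admissible epimorphisms to surjections. In that case $\Ext^n=0$ for all $n\geq 2$.

For a small exact category $\E$, let $\Lex(\E)$ be the category of left exact functors from $\E^o$ to abelian groups. We use the following facts, see \cite[A.7]{tt} and \cite[\S 12]{ke}.

\begin{enumerate}
\item[(E1)] $\Lex(\E)$ is a Grothendieck category, generated by the objects of $\E$, which are finitely presented. The embedding of $\E$ is exact, reflects exactness, and has extension closed image.
\item[(E2)] If $F\to e$ is an epimorphism with $e\in\E$, some admissible epimorphism $e'\epi e$ factors through $F$. Consequently the embedding preserves the groups $\Ext^n$ and the projective objects.
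\end{enumerate}
By (E2), $\Ext^1(e,F)$ is the colimit of the groups $\coker(F(e')\to F(e''))$ over the admissible short exact sequences $e''\hrar e'\epi e$. Hence $\Ext^1(e,-)$ commutes with filtered colimits.

\subsection{Generalized Tate spaces}
We follow \cite{bgw1}. The exact category $\Ind^a(\E)\subset\Lex(\E)$ consists of the directed unions of objects of $\E$ along admissible monomorphisms, and $\Pro^a(\E)=\Ind^a(\E^o)^o$. We allow uncountable index sets and suppress the cardinal bound.

A {\it lattice} in an object $X$ of $\Ind^a\Pro^a(\A)$ is an admissible subobject $L$ with $L\in\Pro^a(\A)$ and $X/L\in\Ind^a(\A)$. A {\it generalized Tate space} is an object which has a lattice. The countable ones form the Beilinson category studied in \cite{pre}. The {\it Sato Grassmannian} $\Gamma(X)$ is the set of lattices of $X$, ordered by admissible inclusion.

\begin{prop}[{\cite[Prop.~6.6, Thm.~6.7]{bgw1}}]\label{sato}
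If $L\leq L'$ in $\Gamma(X)$, then $L'/L\in\A$. Any two lattices have a common sublattice.
\end{prop}

\subsection{The Waldhausen space and the index map}
Let $S_n(\A)$ be the groupoid of admissible filtrations $a_1\hrar\cdots\hrar a_n$ with a choice of quotients. The Waldhausen space $S(\A)=|S_\bullet(\A)|$ is a connected infinite loop space with $\pi_{i+1}S(\A)=K_i(\A)$.

Put $G=\Aut(X)$ and let $\Gamma_n(X)$ be the set of chains $L_0\leq\cdots\leq L_n$ of lattices. Sending a chain to the system $(L_j/L_i)$ defines a simplicial functor $\Gamma_\bullet(X)\hq G\to S_\bullet(\A)$ from the action groupoids. By Proposition \ref{sato} the nerve $\Gamma_\bullet(X)$ is contractible, so on realizations we obtain the {\it index map} $BG\to S(\A)$ of \cite{bgw2}.

A group is {\it acyclic} if it has the integral homology of a point. Extensions of acyclic groups are acyclic. A map is {\it acyclic} if its homotopy fibers have the integral homology of a point, or equivalently if it is a homology isomorphism for every local system on the target. The second description shows that a levelwise acyclic map of simplicial spaces has acyclic realization. Since $\pi_1S(\A)$ is abelian, if the index map is acyclic then $[G,G]$ is perfect and the index map is the plus construction of $BG$.

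\section{Acyclic groups of automorphisms}\label{secacyclic}

\subsection{Ample pairs}
In this section we work in a fixed Grothendieck category. We fix an object $J$ and an infinite regular cardinal $\kappa$ such that every morphism from $J$ to the direct sum
$$
I=J^{(\kappa)}
$$
has fewer than $\kappa$ nonzero components. Since $I\cong I^{(\mathbb N)}$, the Eilenberg swindle gives
\begin{equation}\label{swindle}
C\oplus I\cong I\quad\text{for every direct summand $C$ of $I$.}
\end{equation}
A morphism between two objects containing $W$ is {\it under $W$} if it is the identity on $W$. We write $\Aut(Y,W)$ for the group of automorphisms of $Y$ under $W$.

\begin{definition}
A pair $(Y,W)$, with $W\subset Y$, is {\it ample} if $Y/W\cong I$, $\Ext^1(I,Y)=0$, and $Y\cong Y\oplus I$ under $W$.
\end{definition}

\begin{theorem}\label{acyclic}
If $(Y,W)$ is ample, then $\Aut(Y,W)$ is acyclic.
\end{theorem}

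The proof takes up the rest of the section. Let $Y_r$ be the pushout of $r\geq1$ copies of $Y$ along $W$.

\begin{lm}\label{unique}
If $(Y,W)$ and $(Y',W')$ are ample, every isomorphism $W\to W'$ extends to an isomorphism $Y\to Y'$. Moreover $Y_r\cong Y$ under $W$.
\end{lm}

\begin{proof}
Identify $W$ with $W'$. The pushout $Y\sqcup_WY'$ is an extension of $I$ by $Y$, which splits. Hence it is isomorphic under $W$ to $Y\oplus I$, and so to $Y$. By symmetry it is also isomorphic to $Y'$ under $W$. The last claim follows by induction on $r$.
\end{proof}

\subsection{The poset of self-embeddings}
Fix an ample pair and put $A=\Aut(Y,W)$. Let $M$ be the monoid of split monomorphisms $Y\to Y$ under $W$. Let $E\subset M$ be the nonempty set of those with cokernel isomorphic to $I$. The cokernel of an element of $M$ is a direct summand of $Y/W$, so $E\cdot M\subset E$ by \eqref{swindle}.

For $e\in E$ we have $Y\cong e(Y)\oplus I$. Hence $A$ acts transitively on $E$ by composition on the left, the stabilizer of $e$ is $\Aut(Y,e(Y))$, and the pair $(Y,e(Y))$ is again ample.

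\begin{lm}\label{monoid}
The classifying space $BM$ is contractible.
\end{lm}

\begin{proof}
We argue as for the monoid of injections of $\mathbb N$, cf.\ \cite{sch}. Identify $Y_2$ with $Y$ under $W$, and let $i_1,i_2\in M$ be the two inclusions. The formula $t(u)=u\sqcup_W1$ defines an endomorphism of $M$. We have $t(u)i_1=i_1u$ and $t(u)i_2=i_2$, so there are natural transformations to $t$ from the identity and from the trivial endomorphism.
\end{proof}

\begin{lm}\label{independent}
Let $S_1,\dots,S_r$ be images of elements of $E$. There are morphisms $\tau_a\colon Y\to S_a$ under $W$ such that the induced morphism $\tau\colon Y_r\to Y$ is a split monomorphism with cokernel isomorphic to $I$.
\end{lm}

\begin{proof}
It is enough to make $\tau$ a split monomorphism. Indeed, we can then apply the result to the list in which each $S_a$ occurs twice and discard one copy of each. The cokernel becomes the sum of $I^r$ and a direct summand of $I$, and \eqref{swindle} applies.

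Each $S_a$ is a direct summand of $Y$ and is isomorphic to $Y\oplus I$ under $W$. We therefore have a morphism $\sigma_a\colon Y\to S_a$ under $W$, and morphisms $\iota_a\colon I\to S_a$ and $\pi_a\colon Y/W\to I$ with $\pi_a\bar\iota_a=1$. Here a bar denotes the induced morphism to $Y/W$. Let $\iota_{a,\beta}$ and $\pi_{a,\beta}$, for $\beta<\kappa$, be the components of $\iota_a$ and $\pi_a$.

Write $Y_r/W=(Y/W)^r$ as $\bigoplus_{\gamma<\kappa}J$, in such a way that the summand of index $\gamma$ lies in a single copy of $Y/W$, the $a(\gamma)$-th. Let $s_\gamma\colon J\to Y/W$ be the restriction of $\bar\sigma_{a(\gamma)}$ to this summand. We choose distinct ordinals $\beta(\gamma)<\kappa$ by recursion so that the morphisms
$$
t_\gamma=s_\gamma+\bar\iota_{a(\gamma),\beta(\gamma)},\qquad p_\gamma=\pi_{a(\gamma),\beta(\gamma)}
$$
satisfy $p_\gamma s_\gamma=0$ and $p_\gamma t_\delta=0$ for all $\delta<\gamma$. This is possible because there are fewer than $\kappa$ conditions, each of them excludes fewer than $\kappa$ values, and $\kappa$ is regular.

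Let $\tau_a$ be the sum of $\sigma_a$ and the morphism $Y\to Y/W\to S_a$ with components $\iota_{a,\beta(\gamma)}$, where $a(\gamma)=a$. Then $\bar\tau$ has components $t_\gamma$. The $p_\gamma$ define a morphism $p\colon Y/W\to\bigoplus_\gamma J$, since they are components of the finitely many $\pi_a$.

The composite $p\bar\tau$ preserves the filtration by the subobjects $\bigoplus_{\delta\leq\gamma}J$ and is the identity on its graded pieces. By transfinite induction it is an isomorphism. So $\tau$ is a monomorphism whose cokernel is a direct summand of $I$. It splits because $\Ext^1(I,Y_r)=0$.
\end{proof}

\begin{prop}\label{onto}
Let $q\geq1$ and $e\in E$, and put $A'=\Aut(Y,e(Y))$. If $H_j(A')=0$ for $0<j<q$, then $H_q(A')\to H_q(A)$ is surjective.
\end{prop}

\begin{proof}
Consider the category with set of objects $E$ and a morphism $e'u\to e'$ for each $e'\in E$ and $u\in M$. It is equivalent to the poset of the images of the elements of $E$. We claim that this poset is contractible.

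Given a finite subposet $\{S_1,\dots,S_r\}$, choose $\tau$ as in Lemma \ref{independent}. For nonempty $B\subset\{1,\dots,r\}$, let $T_B\subset Y$ be the sum of the images of the $\tau_a$ with $a\in B$. It belongs to the poset, by Lemma \ref{unique} and \eqref{swindle}. With $B(b)=\{a: S_a\subset S_b\}$, the inclusions
$$
S_b\supset T_{B(b)}\subset T_{\{1,\dots,r\}}
$$
give a homotopy from the inclusion of the subposet to a constant map. This proves the claim.

The set of $p$-simplices of the nerve is $E\times M^p$, and $A$ acts on it through the first factor. We obtain a spectral sequence
$$
E^1_{p,j}=H_j(A')\otimes\Zee[M^p]\Longrightarrow H_{p+j}(A).
$$
The row $j=0$ computes the homology of $BM$, which is trivial by Lemma \ref{monoid}, and the rows $0<j<q$ vanish. So only $E_{0,q}$ contributes to $H_q(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{acyclic}}
Let $q\geq 1$, and assume that $H_j(\Aut(Y,W))=0$ for $0<j<q$ and all ample pairs. We show that $H_q$ vanishes as well.

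By Proposition \ref{onto} it is enough to treat pairs in which $W$ is a direct summand of $Y$. For such a pair write $Y=W\oplus I_1\oplus I_2$ with $I_1\cong I_2\cong I$, and put $A_0=\Aut(W\oplus I_2,W)$. Consider the functor
$$
F(Z)=H_q\bigl(\Hom(I_2,Z)\rtimes A_0\bigr).
$$
Then $F(I_1)=H_q(\Aut(Y,W\oplus I_1))$. By Proposition \ref{onto} again, the map $\phi\colon F(I_1)\to H_q(A)$ is surjective. For $h\in\Aut(I_1)$ we have $\phi F(h)=\phi$, since $h$ acts by conjugation with an element of $A$.

\vspace{0.1cm}

{\it Step 1: $\phi(F(I_1))=\phi(F(0))$.} We use the fact that $F$ is a polynomial functor, in the manner of \cite{bet}. Let $m=q+1$ and $Z=Z_1\oplus\cdots\oplus Z_m$. For $B\subset\{1,\dots,m\}$ let $p_B$ be the projector of $Z$ onto $\bigoplus_{l\in B}Z_l$. We claim that
\begin{equation}\label{poly}
\sum_B(-1)^{m-|B|}F(p_B)=0 .
\end{equation}
The left side is an idempotent, and it acts on the Hochschild--Serre spectral sequence $H_a(A_0;H_b(\Hom(I_2,Z)))$. On $H_b(\Hom(I_2,Z))$ it is the projector onto the reduced homology of the smash product of the $m$ connected spaces $B\Hom(I_2,Z_l)$. This homology vanishes for $b\leq q$. The idempotent is therefore nilpotent on $F(Z)$, hence zero.

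Apply \eqref{poly} to $I_1\cong I^m$. It shows that $F(I_1)$ is generated by $F(0)$ and by the images of the groups $F(Z')$, where $Z'\cong I$ is a summand of $I_1$ with a complement isomorphic to $I$. For such a $Z'$, identify $I_1$ with $(Z')^m$ so that $Z'$ is the first factor. Let $\delta\colon Z'\to (Z')^m$ be the diagonal and put $\delta_B=p_B\delta$.

For nonempty $B$, the morphism $\delta_B$ differs from $\delta_{\{1\}}$ by an element of $GL_m(\Zee)$, so $\phi F(\delta_B)=\phi F(\delta_{\{1\}})$. Now compose \eqref{poly} with $F(\delta)$ and with $\phi$. Since $\sum_{B\neq\emptyset}(-1)^{|B|}=-1$, we get $\phi F(\delta_{\{1\}})=\phi F(\delta_\emptyset)$. As $\delta_\emptyset=0$, the right side factors through $F(0)$.

\vspace{0.1cm}

{\it Step 2: $\phi(F(0))=0$.} This is Mather's swindle \cite{ma}. We must show that the inclusion $i\colon A_0\to A$ is zero on $H_q$. Write $Y=W\oplus\bigoplus_{n\in\Zee}I_{(n)}$, where the $I_{(n)}$ are copies of $I_2=I_{(0)}$. For $g\in A_0$, let $\psi_l(g)\in A$ act as $g$ on each $W\oplus I_{(n)}$ with $n\geq l$, and as the identity on the other $I_{(n)}$.

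The images of $i$ and $\psi_1$ commute, and $\psi_0=i\cdot\psi_1$. By the inductive hypothesis and the K\"unneth formula, $H_q(A_0\times A_0)=H_q(A_0)\oplus H_q(A_0)$. Therefore $\psi_{0*}=i_*+\psi_{1*}$ on $H_q$. The shift of the summands conjugates $\psi_0$ to $\psi_1$, so $i_*=0$.

\vspace{0.1cm}

The two steps show that $H_q(A)=0$, and the Theorem is proved. \qed

\section{The Sato Grassmannian of a universal Tate space}

\subsection{Cellular objects}
Let $\E$ be a small exact category which contains $\A$ as a full extension closed subcategory. An object $C$ of $\Lex(\E)$ is {\it cellular} if it is the union of a continuous well-ordered chain of subobjects $C_\alpha$ with $C_0=0$ and $C_{\alpha+1}/C_\alpha\in\A$. These quotients are its {\it cells}. An object $Y$ is {\it $\A$-injective} if $\Ext^1(a,Y)=0$ for all $a\in\A$. Direct sums of $\A$-injective objects are $\A$-injective. We need three standard facts.

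\begin{enumerate}
\item[(C1)] $\Ext^1(C,Y)=0$ if $C$ is cellular and $Y$ is $\A$-injective. This is Eklof's lemma, see \cite{ss}.
\item[(C2)] A cellular object $C$ is a directed union of subobjects $b\in\A$ along admissible monomorphisms, such that each $C/b$ is cellular with no more cells than $C$. This is Hill's lemma \cite[Thm.~2.1]{st}.
\item[(C3)] Every object $W$ embeds in an $\A$-injective object $Y$ with $Y/W$ cellular.
\end{enumerate}
To see (C3), form the extension of a direct sum of objects of $\A$ by $W$ which kills all classes in all the groups $\Ext^1(a,W)$. Repeat this countably many times and take the union.

\begin{definition}
A {\it cogenerating pair} $(J,\kappa)$ in $\Lex(\E)$ consists of an infinite regular cardinal $\kappa$ and an $\A$-injective cellular object $J$ with fewer than $\kappa$ cells, such that every $a\in\A$ embeds in a finite power of $J$ with cellular quotient.
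\end{definition}

Cogenerating pairs exist: apply (C3) to the sum of representatives of all objects of $\A$, and take $\kappa$ large. Since the cells are finitely presented, a cogenerating pair satisfies the hypothesis of Section \ref{secacyclic}. Ampleness will refer to $I=J^{(\kappa)}$.

\begin{lm}\label{criterion}
Let $Y=Y_0\oplus I$ be $\A$-injective and let $W\subset Y_0$. If $Y/W$ is $\A$-injective and cellular with at most $\kappa$ cells, then $(Y,W)$ is ample.
\end{lm}

\begin{proof}
We have $\Ext^1(I,Y)=0$ by (C1), and clearly $Y\cong Y\oplus I$ under $W$. Hence $C=Y/W$ satisfies $C\cong C\oplus I$. By \eqref{swindle} it remains to show that $C$ is a direct summand of $I$.

Embed each cell $a_\alpha$ of $C$ in some $J^{m_\alpha}$ with cellular quotient. We construct compatible monomorphisms
$$
f_\alpha\colon C_\alpha\to\bigoplus_{\beta<\alpha}J^{m_\beta}.
$$
The target is $\A$-injective, so $f_\alpha$ extends to $C_{\alpha+1}$. Together with $C_{\alpha+1}\to a_\alpha\to J^{m_\alpha}$, this extension defines $f_{\alpha+1}$. At limit ordinals we take unions.

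In the end $C$ is embedded in a sum of at most $\kappa$ copies of $J$. The cokernel is a transfinite extension of the objects $J^{m_\alpha}/a_\alpha$, so it is cellular. By (C1) the embedding splits.
\end{proof}

\begin{lm}\label{finite}
Let $\A$ be hereditary and let $(J,\kappa)$ be a cogenerating pair in $\Lex(\A)$. If $a\subset I$ with $a\in\A$ and $I/a\in\Ind^a(\A)$, then $(I,a)$ is ample. In particular $I/a\cong I$. Every object of $\A$ admits such an embedding.
\end{lm}

\begin{proof}
The subobject $a$ lies in a finite subsum of $I$, so we can write $I\cong Y_0\oplus I$ with $a\subset Y_0$. The exact sequence
$$
\Ext^1(a',I)\to\Ext^1(a',I/a)\to\Ext^2(a',a)=0
$$
shows that $I/a$ is $\A$-injective.

Choose $b\supset a$ as in (C2). The morphism $b\to I/a$ factors through a subobject of $I/a$ belonging to $\A$. Its preimage $b'\subset I$ is in $\A$ and contains $b$, and $a\to b'$ is an admissible monomorphism. Since $\A$ is idempotent complete, $a\to b$ is admissible too \cite[Prop.~7.6]{bu}. Thus $I/a$ is an extension of $I/b$ by $b/a\in\A$, so it is cellular with at most $\kappa$ cells.

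Lemma \ref{criterion} now gives the first claim. The last one follows from the definition of a cogenerating pair and (C2).
\end{proof}

\subsection{Universal Tate spaces}
Let $\A$ be hereditary. Then so is $\A^o$. Choose a cogenerating pair $(J_1,\kappa)$ in $\Lex(\A^o)$. Let $\Pp$ be the opposite of the category of cellular objects of $\Lex(\A^o)$ with at most $\kappa$ cells. It is an essentially small exact category containing $\A$. By (C2) it is a full exact subcategory of $\Pro^a(\A)$. Let $P\in\Pp$ be the object with $P^o=J_1^{(\kappa)}$.

Now pass to $\Lex(\Pp)$. Choose an $\A$-injective object $X_0\supset P$ with $X_0/P$ cellular. Choose also a cogenerating pair $(J_2,\lambda)$ in $\Lex(\Pp)$ such that $X_0/P$ has at most $\lambda$ cells.

\begin{definition}
The object $X=X_0\oplus J_2^{(\lambda)}$ is called a {\it universal Tate space} over $\A$.
\end{definition}

By (C2), $X/P$ is in $\Ind^a(\A)$, and $X$ is in $\Ind^a(\Pp)$, which is a full subcategory of $\Ind^a\Pro^a(\A)$. So $X$ is a generalized Tate space with lattice $P$, and $\Aut(X)$ can be computed in $\Lex(\Pp)$.

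\begin{example}\label{splitexample}
Suppose that $\A$ is split exact and that all its objects are direct summands of finite powers of one object $J$. We can take $J_1=J^o$, $J_2=J$ and $\kappa=\lambda=\aleph_0$. Every $a\in\A$ is a summand of $P=\prod_{\mathbb N}J$, and $P$ is projective in $\Pp$ by (C1). So we can take $X_0=P$. Thus $J((t))$ is a universal Tate space.
\end{example}

\subsection{The index map of a universal Tate space}

\begin{theorem}\label{index}
Let $\A$ be a hereditary, idempotent complete exact category and let $X$ be a universal Tate space over $\A$. Then the index map $B\Aut(X)\to S(\A)$ is acyclic.
\end{theorem}

Put $G=\Aut(X)$. Let $\Lambda\subset\Gamma(X)$ be the set of lattices $L$ such that $L\leq gP$ for some $g\in G$.

\begin{lm}\label{lattices}
{\rm (a)} Every $L\in\Lambda$ is isomorphic to $P$. If $L_0\leq L$ and $a=L/L_0$, then $(L^o,a^o)$ is ample in $\Lex(\A^o)$.

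{\rm (b)} For every $L\in\Lambda$ the pair $(X,L)$ is ample in $\Lex(\Pp)$.
\end{lm}

\begin{proof}
(a) Apply Proposition \ref{sato} and Lemma \ref{finite}, for the category $\A^o$, first to $L\leq gP$ and then to $L_0\leq L$.

(b) We may assume that $L\leq P$. Then $L\subset X_0$, and $X/L$ is cellular with at most $\lambda$ cells. By Lemma \ref{criterion} it is enough to show that $X/L$ is $\A$-injective.

The object $P$ is projective in $\Pp$ by (C1), hence in $\Lex(\Pp)$ by (E2). By Lemma \ref{finite}, every $a\in\A$ has a resolution $P\hrar P\epi a$. Therefore $\Ext^2(a,L)=0$. Since also $\Ext^1(a,X)=0$, we conclude that $\Ext^1(a,X/L)=0$.
\end{proof}

{\it Proof of Theorem \ref{index}.}
The poset $\Lambda$ is nonempty and $G$-invariant. By Proposition \ref{sato} any two of its elements have a lower bound, so it is contractible. The index map is therefore the realization of the functors
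$$
\rho_n\colon\Lambda_n\hq G\longrightarrow S_n(\A),
$$
where $\Lambda_n$ is the set of chains of length $n$ in $\Lambda$. It suffices to show that each $\rho_n$ is essentially surjective and full, with acyclic kernels on automorphism groups. Indeed, the homotopy fibers of $\rho_n$ are then the classifying spaces of these kernels.

Given a filtration $a_1\hrar\cdots\hrar a_n$, choose an admissible epimorphism $P\epi a_n$ by Lemma \ref{finite}. The preimages of $0,a_1,\dots,a_n$ form a chain in $\Lambda$. So $\rho_n$ is essentially surjective.

Let $(L_i)$ and $(L'_i)$ be two chains, and let $f\colon L_n/L_0\to L'_n/L'_0$ be an isomorphism which respects the filtrations. By Lemmas \ref{lattices}(a) and \ref{unique}, $f$ lifts to an isomorphism $L_n\to L'_n$, which necessarily takes $L_i$ to $L'_i$. By Lemmas \ref{lattices}(b) and \ref{unique}, this isomorphism extends to an automorphism of $X$. So $\rho_n$ is full.

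Finally, put $a=L_n/L_0$. The kernel $N$ of $\rho_n$ at $(L_i)$ consists of the automorphisms of $X$ which preserve $L_0$ and $L_n$ and induce the identity of $a$. Restriction to $L_n$ gives a sequence
$$
1\to\Aut(X,L_n)\to N\to\Aut(L_n^o,a^o)^o\to1 ,
$$
which is exact on the right by the extension property just used. Both outer groups are acyclic by Lemma \ref{lattices} and Theorem \ref{acyclic}. Hence $N$ is acyclic, and the Theorem is proved. \qed

\begin{remark}
This argument can only work for hereditary categories. Suppose that, for some $G$-invariant set of lattices, $\rho_2$ is essentially surjective and $\rho_1$ is full. Given admissible short exact sequences $z\hrar c\epi a$ and $a\hrar b\epi w$, realize each by a chain of three lattices. Move one chain so that the two copies of $a$ coincide. We obtain $L_0\leq L_1\leq L_2\leq L_3$, and the filtered object $L_3/L_0$ shows that the Yoneda product in $\Ext^2(w,z)$ vanishes.
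\end{remark}

\section{Hereditary envelopes of exact categories}

In this section $k$ is either $\Zee$ or a field. We put $d=1$ in the first case and $d=0$ in the second. Every exact category is $\Zee$-linear.

\begin{theorem}\label{envelope}
Let $\A$ be an idempotent complete $k$-linear exact category. There are an idempotent complete $k$-linear exact category $\Hh$ with $\Ext^{d+1}=0$, and a faithful exact functor $\A\to\Hh$ which induces a homotopy equivalence $S(\A)\to S(\Hh)$.
\end{theorem}

\subsection{Coconnective algebras}
Let $D^{\geq n}$ be the class of complexes of $k$-modules with cohomology in degrees $\geq n$. It is closed under extensions and filtered colimits. Tensor products are derived, so
\begin{equation}\label{tor}
D^{\geq n}\otimes_kD^{\geq n'}\subset D^{\geq n+n'-d}.
\end{equation}
By a {\it stable category} we mean a small, idempotent complete, $k$-linear stable $\infty$-category, or equivalently a pretriangulated dg category of this kind. We write $\C(a,b)$ for its mapping complexes and $\KK$ for nonconnective $K$-theory. The functor $\KK$ commutes with filtered colimits and takes idempotent completed Verdier sequences to cofiber sequences \cite{bgt}.

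We use the following special case of the theorem of Burklund and Levy.

\begin{prop}\label{devissage}
Let $E$ be a dg $k$-algebra such that the cofiber $\bar E$ of the unit $k\to E$ lies in $D^{\geq d+1}$. Then $K_i(k)\to K_i(E)$ is an isomorphism for $i\geq-1$.
\end{prop}

\begin{proof}
The algebra $E$ is coconnective, $H^0(E)=k$ is regular Noetherian, and $\bar E\otimes_kM\in D^{\geq1}$ for every $k$-module $M$ by \eqref{tor}. Under these hypotheses \cite[Thms.~1.1 and 1.3]{bl} state that $\Perf(E)$ has a bounded $t$-structure and that $K_i(k)\cong K_i(E)$ for $i\geq0$. The group $K_{-1}$ vanishes for every stable category with a bounded $t$-structure \cite{agh}.
\end{proof}

\subsection{Killing an extension class}
A family $\Oo$ of objects of a stable category $\C$ is a {\it coconnective generating family} if it generates $\C$ as a thick subcategory and $\C(a,b)\in D^{\geq0}$ for all $a,b\in\Oo$.

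\begin{prop}\label{kill}
Let $\Oo$ be a coconnective generating family of $\C$. Let $x,y\in\Oo$ and $\xi\in H^n\C(x,y)$, with $n\geq d+1$. There is an exact $k$-linear functor $F\colon\C\to\C'$ to a stable category such that:
\begin{enumerate}
\item $F(\xi)=0$;
\item $K_i(\C)\to K_i(\C')$ is an isomorphism for $i\geq0$;
\item $F(\Oo)$ is a coconnective generating family of $\C'$, and $F$ is injective on $H^0\C(a,b)$ for $a,b\in\Oo$.
\end{enumerate}
\end{prop}

\begin{proof}
Complete $\xi$ to a fiber sequence $c\to x\to y[n]$. Let $\widetilde\C$ be the stable category generated by $\C$ and one new object $e$, with
$$
\widetilde\C(e,e)=k,\qquad\widetilde\C(b,e)=0,\qquad\widetilde\C(e,b)=\C(c,b)\qquad(b\in\C).
$$
It contains $\C$ as a full subcategory, with quotient $\Perf(k)$ generated by $e$. The identity of $c$ gives a morphism $e\to c$. Let $N$ be the cofiber of the composite $e\to c\to x$, and let $\mathcal N$ be the thick subcategory generated by $N$. We define $\C'$ as the idempotent completion of $\widetilde\C/\mathcal N$.

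In $\C'$ the morphism $e\to x$ is invertible. Hence $c\to x$ has a section, which proves (1). It also follows that $F(\Oo)$ generates $\C'$.

For $b\in\C$, the definition of $N$ gives
$$
\widetilde\C(b,N)\simeq\C(b,x),\qquad
\widetilde\C(N,b)\simeq\operatorname{fib}\bigl(\C(x,b)\to\C(c,b)\bigr)\simeq\C(y,b)[-n].
$$
It also gives $\widetilde\C(N,e[1])\simeq k$. For $E=\widetilde\C(N,N)$ we thus have a fiber sequence
$$
\C(y,x)[-n]\to E\to k,
$$
whose second map takes the identity to a unit. Therefore $\bar E\simeq\C(y,x)[-n]$ lies in $D^{\geq d+1}$, and Proposition \ref{devissage} applies to $\mathcal N\simeq\Perf(E)$.

The composite $\Perf(k)\to\mathcal N\to\widetilde\C/\C\simeq\Perf(k)$ takes $k$ to $k[1]$, so it is an equivalence. Hence $\KK(\mathcal N)\to\KK(k)$ is an isomorphism on homotopy groups in degrees $\geq-1$, and its cofiber has no homotopy in degrees $\geq0$. By localization, this cofiber is also the cofiber of $\KK(\C)\to\KK(\C')$, since both are the cofiber of $\KK(\C)\oplus\KK(\mathcal N)\to\KK(\widetilde\C)$. This proves (2).

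For $a,b\in\Oo$, the mapping complex in the Verdier quotient fits in a fiber sequence
$$
\widetilde\C(N,b)\otimes_E\widetilde\C(a,N)\longrightarrow\C(a,b)\longrightarrow\C'(a,b).
$$
The skeletal filtration of the bar construction filters the first term, with graded pieces
$$
\C(y,b)[-n]\otimes_k(\bar E[1])^{\otimes r}\otimes_k\C(a,x),\qquad r\geq0 .
$$
Here $\C(a,x)\in D^{\geq0}$, $\bar E[1]\in D^{\geq d}$ and $\C(y,b)[-n]\in D^{\geq d+1}$. By \eqref{tor} every piece lies in $D^{\geq1}$, and so does the first term of the fiber sequence. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{envelope}}
The bounded derived category $\C_0=D^b(\A)$ is idempotent complete \cite{bs}, and the objects of $\A$ form a coconnective generating family $\Oo$. Well-order all classes of degree $\geq d+1$ between objects of $\Oo$. Kill their images one at a time by Proposition \ref{kill}, taking filtered colimits at limit ordinals. Repeat the whole process countably many times, and let $\C_\infty$ be the colimit.

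Mapping complexes and $K$-groups commute with filtered colimits. Hence $K_i(\C_0)\cong K_i(\C_\infty)$ for $i\geq0$. The image of $\Oo$ generates $\C_\infty$, the functor is injective on $H^0$ between objects of $\Oo$, and the mapping complexes between their images have cohomology in degrees $0,\dots,d$.

Let $\Hh\subset\C_\infty$ be the closure of the image of $\Oo$ under extensions and direct summands. Its mapping complexes also have cohomology in degrees $0,\dots,d$. In particular its mapping spaces are discrete. So $\Hh$ is an ordinary exact category, whose admissible short exact sequences are the fiber sequences with terms in $\Hh$, and the inclusion extends uniquely to an exact functor $D^b(\Hh)\to\C_\infty$ (see \cite{kl}).

As $\Hh$ is closed under extensions, $\Ext^1_{\Hh}(a,b)=H^1\C_\infty(a,b)$. If $d=0$ this group vanishes. In either case $\Ext^1_{\Hh}(a,-)$ takes admissible epimorphisms to surjections, because $H^2\C_\infty$ vanishes on $\Hh$. Thus $\Ext^n_{\Hh}=0$ for $n\geq d+1$, and $D^b(\Hh)\to\C_\infty$ is fully faithful. Its source is idempotent complete and its image generates, so it is an equivalence.

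The functor $\A\to\Hh$ is exact and faithful, and it induces $\C_0\to\C_\infty$ on derived categories. By the Gillet--Waldhausen theorem \cite[1.11.7]{tt}, $K_i(\A)\to K_i(\Hh)$ is an isomorphism for $i\geq0$. The Theorem follows. \qed

\begin{remark}
Over $\Zee$ one cannot make $\Hh$ split exact. Let $F$ be an exact functor from finite abelian $p$-groups to a split exact category. Then $F(\Zee/p^2)\cong F(\Zee/p)^2$ is killed by $p$. But multiplication by $p$ is the composite $F(\Zee/p^2)\epi F(\Zee/p)\hrar F(\Zee/p^2)$. Hence $F(\Zee/p)=0$, and so $F=0$.
\end{remark}

\section{Applications. Central extensions and iterated Tate spaces}

\subsection{The plus construction for an arbitrary exact category}

\begin{theorem}\label{main}
Let $\A$ be any essentially small exact category. There are a hereditary exact category $\Hh$, a faithful exact functor $\A\to\Hh$ and a generalized Tate space $X$ over $\Hh$ with the following property. The map $K_0(\A)\to K_0(\Hh)$ is injective, and if $G\subset\Aut(X)$ is the group of automorphisms whose index lies in $K_0(\A)$, then the index map lifts to a plus construction
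$$
BG\longrightarrow S(\A).
$$
If $\A$ is idempotent complete, then $G=\Aut(X)$. If in addition $\A$ is hereditary, one can take $\Hh=\A$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{envelope}, with $k=\Zee$, to the idempotent completion of $\A$. Let $X$ be a universal Tate space over $\Hh$. By cofinality \cite[A.9]{tt}, $S(\A)$ is the connected covering space of $S(\Hh)$ with fundamental group $K_0(\A)$. The pullback of the index map to this covering has source $BG$, and it is acyclic by Theorem \ref{index}. The last two statements are immediate from Theorems \ref{envelope} and \ref{index}.
\end{proof}

\begin{cor}\label{low}
With $G$ as in Theorem \ref{main}:
\begin{enumerate}
\item $H^n(S(\A),M)\cong H^n(G,M)$ for all $n$ and all abelian groups $M$;
\item $G/G_0\cong K_0(\A)$, where $G_0=[G,G]$, and $G_0$ is perfect;
\item the universal central extension $\widetilde G_0$ of $G_0$ has kernel $K_1(\A)$, and $H_3(\widetilde G_0)\cong K_2(\A)$.
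\end{enumerate}
\end{cor}

\begin{proof}
The first two claims hold for every acyclic map $BG\to S(\A)$. The pullbacks of this map to the $1$-connected and $2$-connected covers of $S(\A)$ are acyclic, with sources $BG_0$ and $B\widetilde G_0$. The Hurewicz theorem gives (3).
\end{proof}

The homomorphism in (2) and the extension in (3) are the first two Postnikov stages of the index map. Under the comparison of \cite{bgw2}, they are the invariants given by the dimensional torsor and the determinantal gerbe. By (1), every cohomology class of $G$ comes from a unique class of the Waldhausen space.

\begin{example}
Vector bundles on a projective curve, smooth or not, form a hereditary exact category. So do the representations of a quiver over a field, and the modules of finite length over a Dedekind domain. In these cases $X$ is a Tate space over the category itself.

For finite abelian $p$-groups, $X$ is a locally compact abelian group. Take $P=\Zee_p^{\aleph_1}$ and
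$$
X=P[1/p]\oplus(\mathbb Q_p/\Zee_p)^{(\lambda)},
$$
with $P$ open and $\lambda\geq2^{\aleph_1}$ regular. By d\'evissage, $B\Aut(X)^+$ is the Waldhausen space of finite dimensional $\mathbb F_p$-vector spaces. So the modulus of Haar measure identifies the abelianization of $\Aut(X)$ with $p^{\Zee}$, and the commutator subgroup has Schur multiplier $\mathbb F_p^*$.
\end{example}

\begin{example}
Let $\A$ be the category of vector bundles on a quasi-projective scheme $Z$ over a field, with arbitrary singularities. Theorem \ref{envelope} gives a split exact category $\Hh$. The category $D^b(\A)=\Perf(Z)$ is generated by one vector bundle \cite{or}. Let $J\in\Hh$ be its image.

Every object of $\Hh$ is then a retract of a bounded complex of summands of powers of $J$, hence a retract of the degree zero term of that complex. So $\Hh$ is the category of finitely generated projective modules over $R=\operatorname{End}(J)$. We obtain a faithful exact functor from vector bundles on $Z$ to projective $R$-modules which induces isomorphisms on $K_i$ for $i\geq0$. By Example \ref{splitexample}, $S(\A)\simeq B\Aut(R((t)))^+$.
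\end{example}

\subsection{Iteration}
For a ring $R$, let $\mathcal T_0$ be the category of finitely generated projective $R$-modules. Let $\mathcal T_n$ be the idempotent completion of the category of countable generalized Tate spaces over $\mathcal T_{n-1}$. Let $G_n$ be the automorphism group of the object $V_n=R((t_1))\cdots((t_n))$ of $\mathcal T_n$. For $R=\mathbb C$ and $n=2$ this is the group $GL_{\infty,\infty}$ considered in \cite{ak,fz}.

The first statement below is in \cite{bgw2} for $n=1$, and the general case reduces to that one. We deduce it from Theorem \ref{index}.

\begin{cor}
For $n\geq1$, the space $BG_n^+$ is the base point component of $\Omega^\infty\Sigma^n\KK(R)$. If $R=k$ is a field, then $H_j(G_n)=0$ for $0<j<n$, $H_n(G_n)=\Zee$, and
$$
H_{n+1}(G_n)=\begin{cases}k^*&\text{if }n=1,\\ k^*/\{\pm1\}&\text{if }n\geq2.\end{cases}
$$
\end{cor}

\begin{proof}
The category $\mathcal T_{n-1}$ is split exact, and its objects are direct summands of finite powers of $V_{n-1}$ \cite{bgw1,bgw3}. By Example \ref{splitexample} and Theorem \ref{index}, $BG_n^+\simeq S(\mathcal T_{n-1})$. By Saito's theorem \cite{sa}, $\KK(\mathcal T_{n-1})\simeq\Sigma^{n-1}\KK(R)$. This proves the first statement.

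For a field, $BG_n^+$ is $(n-1)$-connected, with $\pi_n=\Zee$ and $\pi_{n+1}=k^*$. If $n=1$ it is the product of a circle and its universal cover, which gives the result. If $n\geq2$, Whitehead's exact sequence identifies $H_{n+1}$ with the quotient of $\pi_{n+1}$ by the composite of the generator of $\pi_n$ with the Hopf map. This composite is the class of the symmetry of $k\oplus k$ in $K_1(k)$, which is $-1$.
\end{proof}

In particular $H^3(GL_{\infty,\infty},\mathbb C^*)\cong\Hom(\mathbb C^*/\{\pm1\},\mathbb C^*)$. The sign which appears here is the symmetry constraint of graded lines, the same one that enters the symmetric determinantal theories of \cite{pre}.

\end{document}
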